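\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quadratic algebras with one nonlinear syzygy]{Quadratic algebras with a single nonlinear syzygy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cassidy proved that for each $m\ge 3$ there is a quadratic algebra of global dimension $m$ which is $m$-Koszul but not Koszul, and whose Yoneda algebra has its generators in degrees $(1,1)$ and $(m,m+1)$. We give a short proof, valid over any field. Our algebra has $2m-2$ generators, and its cohomology is read off from the Koszul complex of a polynomial ring. We also give an elementary proof that Cassidy's original complex is a minimal resolution.
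\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a connected graded algebra over a field $\kk$, generated in degree one. Its Yoneda algebra $E(R)=\bigoplus_{i\le j}\Ext_R^{i,j}(\kk,\kk)$ is graded by cohomological degree $i$ and internal degree $j$, and $R$ is Koszul \cite{Priddy} when $E(R)$ lies on the diagonal $i=j$. Imposing this condition only in low internal degrees gives a weaker notion, due to Backelin (see \cite{PP}).

\begin{defn}
We say that $R$ is \emph{$m$-Koszul} when $E(R)$ has no nonzero component of bidegree $(i,j)$ with $i<j\le m$.
\end{defn}

Cassidy \cite{Cas} showed that for every $m\ge3$ there is a quadratic algebra of global dimension $m$ whose trivial module has a minimal resolution that is linear until the last term, and whose last term has a single generator, of degree $m+1$. Such an algebra is $m$-Koszul without being Koszul. It is also $\delta$-Koszul in the sense of Green and Marcos \cite{GM}: each $\Ext^i$ lies in one internal degree $\delta(i)$, and the Yoneda algebra is finitely generated. Since a generator is needed in cohomological degree $m$, this answers in the negative their question whether the degrees of such generators are uniformly bounded. Cassidy's algebra $C$ has $3m$ generators. His proof that its resolution is exact passes through an auxiliary algebra, whose Hilbert series comes from the theory of splitting algebras of layered graphs.

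The purpose of this note is to prove the theorem more simply. We take a polynomial ring $S$ and an $S$-module $M$ of dimension $m$ over $\kk$, and adjoin to $S$ the generators and relations of $M$. The resulting algebra $A$ is free over $S$, and its augmentation ideal is induced from $S_+\oplus M$. So it is enough to resolve $M$ over $S$, which takes a few lines. Section 2 contains the whole proof. Section 3, which is not needed for it, recovers the theorem for Cassidy's particular algebra and complex, with one long exact sequence in place of the auxiliary algebra.

The idea of transferring a late nonlinear syzygy from a module to an algebra is not new. Roos \cite{Roos} obtained commutative non-Koszul algebras with arbitrarily many linear steps as trivial extensions of a Koszul ring by a module concentrated in two degrees; see the account in \cite[Section 5]{MS}. The transfer there is governed by a formula of Gulliksen \cite{Gul}; see also \cite[Lemma 2.13]{DV}. Those trivial extensions have infinite global dimension. We use instead a connected version of the one-point extension familiar from representation theory \cite{ARS}, and this keeps the resolution finite. L\"u \cite{Lu} gave another answer to the question of Green and Marcos, using almost Koszul quiver algebras of Brenner, Butler and King \cite{BBK}. These algebras are not connected and have infinite global dimension, so they do not yield Cassidy's theorem.

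The field $\kk$ is arbitrary. Modules are graded left modules unless we say otherwise, $R_+$ is the augmentation ideal, and $R[-j]$ is free on one generator of degree $j$. We use three standard facts about a connected graded algebra $R$, for which see \cite[Chapter 1]{PP}.
\begin{itemize}
\item[(1)] The global dimension of $R$ is the length of the minimal free resolution of $\kk$, and $\dim\Ext_R^{i,j}(\kk,\kk)$ is the number of generators of degree $j$ of its $i$th term.
\item[(2)] A graded right module $N$ that is bounded below and has $\Tor_1^R(N,\kk)=0$ is free.
\item[(3)] The diagonal subalgebra $\bigoplus_i\Ext_R^{i,i}(\kk,\kk)$ is generated by $\Ext_R^{1,1}(\kk,\kk)$.
\end{itemize}

\section{The algebra $A$}

Fix $m\ge3$ and put $d=m-1$. Let $A$ be the algebra with generators $x_1,\dots,x_d$ and $y_1,\dots,y_d$, all of degree one, and relations
\begin{gather}
x_ix_j-x_jx_i\quad(i<j),\label{comm}\\
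x_iy_j\quad(i\ne j),\qquad x_iy_i-x_1y_1\quad(i>1).\label{mod}
\end{gather}
By \eqref{comm} there is a homomorphism to $A$ from the polynomial ring $S=\kk[x_1,\dots,x_d]$.

Let $M$ be the $S$-module with generators $y_1,\dots,y_d$ in degree one and relations \eqref{mod}. Then $M_2$ has the single basis element $z=x_1y_1$, and $x_iy_j$ is $z$ or $0$ according as $i=j$ or $i\neq j$. Since $d\ge2$, for each $i$ we may choose $j\ne i$ and find that $x_iz=x_ix_jy_j=x_jx_iy_j=0$. Thus $M=M_1\oplus M_2$.

We first recall how the relations of a quadratic algebra present its augmentation ideal.

\begin{lemma}\label{present}
Let $R$ be the algebra with generators $u_1,\dots,u_g$ and relations $f_l=\sum_jc_{lj}u_j$, where the $c_{lj}$ are linear forms. Then the kernel of the surjection $R^g\to R_+$, $(a_j)\mapsto\sum_j a_ju_j$, is generated by the rows $(c_{l1},\dots,c_{lg})$.
\end{lemma}

\begin{proof}
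Write $R=T/J$ with $T$ the free algebra. Then $T_+=\bigoplus_jTu_j$ and $J=\sum_jJu_j+\sum_lTf_l$. The quotient of $T_+$ by the first sum is $R^g$, and the image there of the second sum is generated by the stated rows.
\end{proof}

\begin{lemma}\label{induce}
There is an isomorphism of left $A$-modules $A\otimes_S(S_+\oplus M)\cong A_+$, and $A$ is free as a right $S$-module.
\end{lemma}

\begin{proof}
By Lemma \ref{present}, the $A$-module $A_+$ is presented by the generators $x_j,y_j$ and the relations \eqref{comm} and \eqref{mod}, where the left factor of each monomial is read as a coefficient. Over $S$, the $x_j$ with \eqref{comm} present $S_+$, and the $y_j$ with \eqref{mod} present $M$. As tensor products are right exact, $a\otimes x_j\mapsto ax_j$ and $a\otimes y_j\mapsto ay_j$ define the required isomorphism.

In particular the multiplication map $A\otimes_SS_+\to A$ is injective. Its kernel is $\Tor_1^S(A,\kk)$, so $A$ is free over $S$ by (2).
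\end{proof}

\begin{lemma}\label{tor}
In the minimal free resolution of $M$ over $S$, the $i$th term is generated in degree $i+1$ for $0\le i<d$. The $d$th term is $S[-d-2]$, and it is the last.
\end{lemma}

\begin{proof}
Let $V=S_1$. The Koszul complex $\Lambda^\bullet V\otimes M$ computes $\Tor^S(\kk,M)$. Since $M=M_1\oplus M_2$, its part of internal degree $i+1$ is the single map
$$\partial_i\colon\Lambda^iV\otimes M_1\longrightarrow\Lambda^{i-1}V\otimes M_2 .$$
So $\Tor_i^S(\kk,M)$ is the sum of $\ker\partial_i$, in degree $i+1$, and $\coker\partial_{i+1}$, in degree $i+2$. It vanishes for $i>d$.

Let $1\le i\le d$. A wedge product $\omega$ of $i-1$ of the variables omits some $x_j$, and then
$$\partial_i\bigl((x_j\wedge\omega)\otimes y_j\bigr)=\omega\otimes z,$$
because the variables in $\omega$ kill $y_j$. Hence $\partial_i$ is onto, which settles the terms before the $d$th. The source and target of $\partial_d$ both have dimension $d$, so $\partial_d$ is also injective. Therefore $\Tor_d^S(\kk,M)=\coker\partial_{d+1}=\Lambda^dV\otimes M_2$, which is one-dimensional and lies in degree $d+2$.
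\end{proof}

\begin{thm}\label{main}
For every $m\ge3$ the left $A$-module $\kk$ has a minimal free resolution
$$0\to Q^m\to Q^{m-1}\to\cdots\to Q^1\to A\to\kk\to0$$
in which $Q^i$ is generated in degree $i$ for $i<m$ and $Q^m=A[-m-1]$. Consequently $A$ has global dimension $m$, and $\Ext_A^{i,j}(\kk,\kk)=0$ whenever $i<j\le m$, while $\Ext_A^{m,m+1}(\kk,\kk)\cong\kk$. Thus $A$ is $m$-Koszul and is not Koszul. The algebra $E(A)$ is generated in bidegrees $(1,1)$ and $(m,m+1)$, and both are needed.
\end{thm}

\begin{proof}
Let $F_\bullet$ be the minimal free resolution of $S_+\oplus M$ over $S$. The Koszul complex resolves $S_+$ with $i$th term $S\otimes\Lambda^{i+1}V$ for $0\le i<d$. Together with Lemma \ref{tor}, this shows that $F_i$ is generated in degree $i+1$ for $i<d$, and that $F_\bullet$ ends with $F_d=S[-d-2]$. By Lemma \ref{induce}, $A\otimes_SF_\bullet$ is a free resolution of $A_+$. It is minimal because its matrices have entries of positive degree. Put $Q^{i+1}=A\otimes_SF_i$.

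The statements on global dimension and $\Ext$ now follow from (1). In particular $E(A)$ is the sum of its diagonal subalgebra and the line $\Ext_A^{m,m+1}(\kk,\kk)$, so (3) gives the last statement.
\end{proof}

The theorem shows that $A$ is $\delta$-Koszul, with $\delta(i)=i$ for $i<m$ and $\delta(m)=m+1$.

\begin{rmk}
Up to a shift, $M$ is the dual of $S/S_+^2$, and higher powers give larger jumps. For $e\ge1$, the terms of the minimal resolution of $S/S_+^{e+1}$ are well known to be generated in degrees $0,e+1,\dots,e+d$. This module has finite length, so applying $\operatorname{Hom}_S(-,S)$ and shifting gives a minimal resolution with terms generated in degrees $1,2,\dots,d,d+e+1$. Use its presentation in place of \eqref{mod}. The proofs of Lemma \ref{induce} and Theorem \ref{main} then give a quadratic algebra of global dimension $m$ whose Yoneda algebra is generated in bidegrees $(1,1)$ and $(m,m+e)$.
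\end{rmk}

\section{The algebra $C$}

We now prove the theorem for Cassidy's own algebra. From the previous section we use only Lemma \ref{present}, and the letters below have new meanings. Let $m\ge4$. Cassidy writes out $C$ for $m\ge5$, and for $m=4$ the formulas below give the $12$ generators and $14$ relations that he announces. For $m=3$ he does not specify an algebra, and Theorem \ref{main} provides one.

The generators of $C$ are $n,p,q,r,s,t,u,v,w$, together with $x_1,\dots,x_{m-2}$, $y_1,\dots,y_{m-3}$ and $z_1,\dots,z_{m-4}$. Matrices act on row vectors by right multiplication. Put $\eta=(n,n,-n)$, $\theta=(np,np,-np)$, and
$$
\eta'=\begin{pmatrix}n&-n&0\\ n&0&-n\end{pmatrix},\quad
\delta=\begin{pmatrix}-p&p&0\\0&-q&q\\-r&0&r\end{pmatrix},\quad
\beta'=\begin{pmatrix}s&-s&0\\0&t&-t\\u&0&-u\end{pmatrix},
$$
$$
\epsilon=\begin{pmatrix}s\\t\\u\end{pmatrix},\quad
\gamma'=\begin{pmatrix}v\\w\\x_1\end{pmatrix},\quad
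\alpha=\begin{pmatrix}\diag(p,q,r)&\delta\end{pmatrix},\quad
\beta=\begin{pmatrix}\beta'&0\\ \diag(s,t,u)&-\epsilon\end{pmatrix},
$$
$$
\xi_1=\begin{pmatrix}\gamma'\\y_1\end{pmatrix},\quad
\chi_1=\begin{pmatrix}\gamma'&0\\y_1&z_1\end{pmatrix},\quad
\xi_i=\begin{pmatrix}x_i\\y_i\end{pmatrix},\quad
\chi_i=\begin{pmatrix}x_i&0\\y_i&z_i\end{pmatrix}\quad(i\ge2).
$$
A list of matrices $L_\ell,\dots,L_1$, with $L_1$ a column, describes a sequence of free modules $0\to C^{k_\ell}\to\cdots\to C^{k_1}\to C$. We call the following sequences \emph{strands}:
$$
\begin{array}{lll}
(\mathrm a)& n\\
(\mathrm b)& \eta',\ (p,q,r)^{\mathsf T}\\
(\mathrm c_i)& \eta,\ \delta,\ \epsilon,\ z_1,\dots,z_i&(0\le i\le m-4)\\
(\mathrm d_i)& \alpha,\ \beta,\ \chi_1,\dots,\chi_{i-1},\ \xi_i&(1\le i\le m-3)\\
(\mathrm e)& \theta,\ \beta',\ \gamma',\ x_2,\dots,x_{m-2}.
\end{array}
$$
Their final columns $L_1$ together list each generator once. The defining relations of $C$ are the entries of the products $L_2L_1$, taken over all strands except (a). Put $P^0=C$, and for $j\ge1$ let $P^j$ be the direct sum of the terms $C^{k_j}$ of the strands, with the maps given by the matrices $L_j$. These are the algebra $C$ and the sequence $P^\bullet$ of \cite{Cas}. We have only dropped the zero columns that pad his blocks, and written $\chi_1$ for his $\gamma$.

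Each strand is a complex. Indeed $\eta\alpha=(\theta,0)$ since $np=nq=nr$, and so $\eta\delta=0$. Every entry of the other consecutive products, apart from $\theta\beta'$, is zero or a defining relation up to sign. Finally $\theta\beta'=0$ follows from $\eta\alpha\beta=0$.

Call a pair $(L,L')$ \emph{exact} if the rows of $L$ generate the kernel of $L'$. By Lemma \ref{present}, $P^\bullet$ is exact at $P^1$. Since $P^2\to P^1$ is the direct sum of the maps in the strands, it follows that $n$ is injective and that \emph{the last pair of every other strand is exact}. For (b) and $(\mathrm c_0)$ this gives, for $a,b,c\in C$,
\begin{align}
ap+bq+cr=0\ &\Longrightarrow\ a,b,c\in Cn\ \text{ and }\ a+b+c=0,\label{pqr}\\
as+bt+cu=0\ &\Longrightarrow\ (a,b,c)=(-ep-gr,\ ep-fq,\ fq+gr)\label{stu}
\end{align}
for some $e,f,g\in C$. Note that $a+b+c=0$ in \eqref{stu} as well.

\begin{lemma}\label{kernels}
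The maps $\eta'$, $\eta$ and $\theta$ are injective, and the pairs $(\eta,\delta)$ and $(\theta,\beta')$ are exact.
\end{lemma}

\begin{proof}
Right multiplication by $n$ is injective, and so is right multiplication by $p$, by \eqref{pqr}. This gives the first statement. If $(a,b,c)\delta=0$, then $ap+cr=0$ and $ap-bq=0$. So $a=b=-c\in Cn$ by \eqref{pqr}, and $(a,b,c)\in C\eta$.

If $(a,b,c)\beta'=0$, then $as+cu=0$ and $as-bt=0$. So $a=b=-c$ by \eqref{stu}, and $as=at=au$. Applying \eqref{stu} to $(a,-a,0)$ gives $a=-ep-gr$ with $fq+gr=0$. Then $g\in Cn$, so $gr=gp$ and $a\in Cp$. Applying it to $(0,a,-a)$ gives $a=e'p-f'q$ with $e'p+g'r=0$. Then $e'\in Cn$, so $e'p=e'q$ and $a\in Cq$. Writing $a=hp=h'q$, we get $h\in Cn$ from \eqref{pqr}. Hence $(a,b,c)\in C\theta$.
\end{proof}

\begin{thm}\label{cassidy}
The complex $P^\bullet$ is a minimal free resolution of $\kk$, and all the conclusions of Theorem \ref{main} hold for $C$.
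\end{thm}

\begin{proof}
We must show that each strand is exact in positive degrees. For (a), (b) and $(\mathrm c_i)$ this follows from Lemma \ref{kernels}, since every pair after $(\eta,\delta)$ in $(\mathrm c_i)$ is the last pair of some strand. Next, as in \cite{Cas}, a vector killed by $\chi_j$ is killed by its first column $\xi_j$. So the last pair of $(\mathrm d_j)$ remains exact when $\xi_j$ is replaced by $\chi_j$. Hence each $(\mathrm d_i)$ is exact except possibly at the sources of $\alpha$ and $\beta$.

Let $Y$ be the strand $(\mathrm d_{m-3})$, so that the source of $\alpha$ is $Y_{m-1}$. The block forms of its matrices give an exact sequence of complexes $0\to X\to Y\to Z\to0$. Here
\begin{itemize}
\item $X$ lies in degrees $m-2,\dots,0$ and has matrices $\beta',\gamma',x_2,\dots,x_{m-3}$;
\item $Z$ lies in degrees $m-1,\dots,1$ and has matrices $\delta,-\epsilon,z_1,\dots,z_{m-4}$.
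\end{itemize}
For $1\le j\le m-3$ we have shown that $H_j(Y)=0$ and $H_{j+1}(Z)=0$, so $H_j(X)=0$. Together with Lemma \ref{kernels} and the exactness of the last pair, this proves that (e) is exact. By Lemma \ref{kernels} again, the top of the long exact sequence reads
$$0\to H_{m-1}(Y)\to C\eta\to C\theta\to H_{m-2}(Y)\to0 .$$
The connecting map sends $\eta$ to $\theta$, because $\eta\alpha=(\theta,0)$. Both modules are free of rank one, so it is an isomorphism. Thus $\alpha$ is injective and $(\alpha,\beta)$ is exact, which finishes the strands $(\mathrm d_i)$.

Only (e) has length $m$, and the other strands are shorter. All the matrices are linear except $\theta$, which is quadratic. So the resolution is minimal, $P^i$ is generated in degree $i$ for $i<m$, and $P^m=C[-m-1]$. The remaining conclusions follow from (1) and (3) as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

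\bibitem{BBK} S. Brenner, M. C. R. Butler and A. D. King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory \textbf{5} (2002), 331--367.

\bibitem{Cas} T. Cassidy, \emph{Quadratic algebras with Ext algebras generated in two degrees}, arXiv:0903.0344.

\bibitem{DV} A. D'Al\`i and L. Venturello, \emph{Koszul Gorenstein algebras from Cohen--Macaulay simplicial complexes}, arXiv:2106.05051.

\bibitem{GM} E. L. Green and E. N. Marcos, \emph{$\delta$-Koszul algebras}, Comm. Algebra \textbf{33} (2005), 1753--1764.

\bibitem{Gul} T. H. Gulliksen, \emph{Massey operations and the Poincar\'e series of certain local rings}, J. Algebra \textbf{22} (1972), 223--232.

\bibitem{Lu} J.-F. L\"u, \emph{On an example of $\delta$-Koszul algebras}, arXiv:1109.3760.

\bibitem{MS} J. McCullough and A. Seceleanu, \emph{Quadratic Gorenstein algebras with many surprising properties}, arXiv:2004.10237.

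\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series 37, American Mathematical Society, 2005.

\bibitem{Priddy} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem{Roos} J.-E. Roos, \emph{Commutative non-Koszul algebras having a linear resolution of arbitrarily high order. Applications to torsion in loop space homology}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 1123--1128.

\end{thebibliography}

\end{document}
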